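\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\tho}{\text{\th}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\uchi}{\underline{\chi}}
\newcommand{\uth}{\underline{\theta}}

\begin{document}

\title{Flat Connections in the (2,2)-Formalism of General Relativity:\\
A Rigidity Theorem and an Exact Solution Governed by Burgers' Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Einstein spacetimes whose diff$N_2$ connection in the
(2,2)-formalism is flat. When the fibre $N_2$ is a two-sphere we find all of
them, assuming no symmetry, no condition on the shear or the Weyl tensor, and no
asymptotic flatness. They are the Robinson--Trautman, Nariai and constant
curvature spacetimes. For toroidal fibres this rigidity fails. There we obtain,
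in closed form, a vacuum metric for every solution of Burgers' equation. Its
generic member is of Petrov type I and has exactly one Killing vector, and the
arbitrary function it contains cannot be removed by a change of coordinates.
\end{abstract}

\section{Introduction}

In a gauge theory the simplest configurations are those of vanishing field
strength. When general relativity is written as a gauge theory, it is therefore
natural to ask which spacetimes they describe.

In the (2,2)-formalism \cite{cho,yoon} a spacetime is fibred by spacelike
surfaces $N_2$ over a (1+1)-dimensional base, and part of the metric becomes a
connection for the diffeomorphisms of $N_2$. Yoon \cite{yoon} solved the field
equations of this formalism assuming spherical symmetry and asymptotic flatness.
He recovered the Schwarzschild metric, and proposed to regard it as a gauge
theory vacuum because its connection vanishes. The other solutions with this
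property were not determined.

The classical results nearby start from different hypotheses. Extensions of
Birkhoff's theorem assume an isometry group or a warped product
\cite{anwong,maciel,birk26}. Robinson and Trautman \cite{rt} assume shear-free
null rays, and Newman and Tamburino \cite{nt} assume that the rays follow a
principal null direction. Explicit algebraically general vacuum metrics with a
single Killing vector are rare \cite{book}. Examples occur among the separable
metrics of Harrison \cite{harrison} and among the shearing Kerr--Schild metrics
\cite{kupeli,gp}. The closest to our work are those of Kupeli \cite{kupeli}, whose
rays have a constant ratio of shear to expansion.

In this paper we first solve the flat-connection equations completely for
spherical fibres, with any cosmological constant (Theorem 1). We then solve them
for a class of flat fibres (Theorem 2). Besides metrics of Kupeli's type, this
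gives the vacuum metric
\begin{equation}\label{main}
\begin{split}
g={}&\Big|\frac{r-1}{r+1}\Big|^{\sqrt2}dx^2\\
&+\Big|\frac{r+1}{r-1}\Big|^{\sqrt2}(r^2-1)
\Big[\frac{4\,du\,dr}{r}+2V_s\,du^2+(r^2-1)(ds-V\,du)^2\Big],
\end{split}
\end{equation}
where $r\neq0,\pm1$ and $V(u,s)$ is any solution of Burgers' equation
\begin{equation}\label{burgers}
V_u+VV_s=V_{ss}.
\end{equation}
To our knowledge this family is new. We determine its Petrov type and its
Killing vectors, and show that it is infinite dimensional (Theorem 3). Then we
discuss what remains open.

\section{Kinematics}

All fields are smooth, and coordinates written as subscripts on scalars denote
partial derivatives. In the gauge of \cite{yoon} the metric is
\begin{equation}\label{general}
g=-2\,du\,dv-2h\,du^2+\phi_{ab}\,(dy^a+A_+^{\ a}du+A_-^{\ a}dv)
(dy^b+A_+^{\ b}du+A_-^{\ b}dv).
\end{equation}
The fibres are the surfaces $u,v={\rm constant}$. The field strength of the
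connection $A_\pm=A_\pm^{\ a}\partial_a$ is
\begin{equation}
F_{+-}=\partial_uA_--\partial_vA_+-[A_+,A_-]
=-[\partial_u-A_+,\ \partial_v-A_-].
\end{equation}
We call the connection {\it flat} if $F_{+-}=0$. The two horizontal vector fields
then commute, and we may choose the $y^a$ to be constant along both. For a
compact fibre this can be done on a neighbourhood of the whole fibre. Thus
$A_\pm=0$, and
\begin{equation}\label{flat}
g=-2\,du\,dv-2h\,du^2+\phi_{ab}\,dy^ady^b ,
\end{equation}
where $h$ and $\phi_{ab}$ still depend on all the coordinates. This is a
Newman--Unti metric \cite{nu} with vanishing shift.

The null normals of the fibres are
\begin{equation}
l=\partial_v,\qquad n=\partial_u-h\,\partial_v,\qquad g(l,n)=-1 .
\end{equation}
Let us define the matrices
\begin{equation}
\chi=\tfrac12\phi^{-1}\partial_v\phi,\qquad
\chi_+=\tfrac12\phi^{-1}\partial_u\phi,\qquad
\uchi=\chi_+-h\chi,
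\end{equation}
and put $\theta=\tr\chi$, $\uth=\tr\uchi$. We write $D$, $\Delta$ and $K$ for the
covariant derivative, Laplacian and Gauss curvature of the fibre. Apart from
those of $\phi_{ab}$, the non-zero Christoffel symbols are
\begin{equation}\label{chris}
\begin{gathered}
\Gamma^v_{uv}=-\Gamma^u_{uu}=h_v,\qquad \Gamma^v_{uu}=h_u+2hh_v,\qquad
\Gamma^v_{ua}=D_ah,\qquad \Gamma^a_{uu}=D^ah,\\
\Gamma^a_{vb}=\chi^a_{\ b},\qquad \Gamma^a_{ub}=(\chi_+)^a_{\ b},\qquad
\Gamma^u_{ab}=\chi_{ab},\qquad \Gamma^v_{ab}=(\chi_+-2h\chi)_{ab}.
\end{gathered}
\end{equation}
It follows that
\begin{equation}\label{transport}
\nabla_ll=\nabla_ln=0,\qquad \nabla_nl=h_v\,l,\qquad
\nabla_nn=-h_v\,n+Dh,\qquad g(\nabla_al,n)=0 .
\end{equation}

\section{Einstein's equations}

For a symmetric tensor $T$ on the fibre let $C(T)_a=D_bT^b_{\ a}-D_a\tr T$, and
let $\sqrt\phi=(\det\phi_{ab})^{1/2}$. The Ricci tensor computed from
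(\ref{chris}) is
\begin{align*}
(a)\quad&\Ric(l,l)=-\theta_v-\tr\chi^2,\\
(b)\quad&\Ric(l,\partial_a)=C(\chi)_a,\\
(c)\quad&\Ric^a_{\ b}=K\delta^a_{\ b}+\frac1{\sqrt\phi}
\Big[\partial_u\big(\sqrt\phi\,\chi\big)
+\partial_v\big(\sqrt\phi\,(\chi_+-2h\chi)\big)\Big]^a_{\ b},\\
(d)\quad&\Ric(l,n)=h_{vv}-\uth_v-\tr(\chi\uchi),\\
(e)\quad&\Ric(\partial_u,\partial_a)=C(\chi_+)_a+D_ah_v+\theta D_ah
-2\chi^b_{\ a}D_bh,\\
(f)\quad&\Ric(n,n)=\Delta h-n\uth-h_v\uth-\tr\uchi^2 .
\end{align*}
The field equations are $\Ric=\Lambda g$. The formulae $(a),\dots,(f)$ also hold
for a one-dimensional fibre, with $K=0$ and $C=0$. We shall use this in
section 5.

We also need some of the spin coefficient equations, in the notation of Geroch,
Held and Penrose \cite{ghp}; see section 4.12 of \cite{pr}. We apply them to $-g$,
with the null directions $l$ and $n$. By (\ref{transport}), and because the fibres
are surfaces,
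\begin{equation}\label{spin}
\kappa=\tau=\tau'=0,\qquad \rho=-\tfrac12\theta,\qquad \rho'=-\tfrac12\uth .
\end{equation}
The coefficient $\sigma$ is the trace-free part of $\chi$, up to sign. The Ricci
identity
\[
\tho\tau-\tho'\kappa=(\tau-\bar\tau')\rho+(\bar\tau-\tau')\sigma+\Psi_1
\]
and the imaginary part of the identity for $\tho'\rho$ give
\begin{equation}\label{psi1}
\Psi_1=0,\qquad {\rm Im}\,\Psi_2={\rm Im}\,(\sigma\sigma').
\end{equation}
Six of the Bianchi identities then become
\begin{align}
\eth'\Psi_0&=0,\label{B1}\\
\tho'\Psi_0&=\rho'\Psi_0+3\sigma\Psi_2,\label{B2}\\
\eth\Psi_2&=\kappa'\Psi_0-2\sigma\Psi_3,\label{B3}\\
\tho\Psi_2&=3\rho\Psi_2+\sigma'\Psi_0,\label{B4}\\
\tho'\Psi_2-\eth\Psi_3&=3\rho'\Psi_2+\sigma\Psi_4,\label{B5}\\
\tho'\Psi_3-\eth\Psi_4&=4\rho'\Psi_3-3\kappa'\Psi_2.\label{B6}
\end{align}
By the last relation of (\ref{transport}), $\eth$ and $\eth'$ involve only the
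intrinsic connection of the fibre. So (\ref{B1}) says that $\Psi_0$ defines a
holomorphic quadratic differential on each fibre.

\section{Solutions with spherical fibres}

Let the spacetime be ${\cal U}\times S^2$, where $\cal U$ is a connected open set
of the $(u,v)$-plane. A two-sphere carries no non-zero holomorphic one-form or
quadratic differential. Hence each of the equations
\[
\eth'\Psi_0=0,\qquad \eth\Psi_3=0,\qquad \eth\Psi_4=0
\]
has only the zero solution on a fibre. This fact underlies Hopf's theorem on
constant mean curvature spheres \cite{hopf}, and it is a standard tool for null
foliations \cite{ck}. By (\ref{B1}) and (\ref{B2}) we find that
\begin{equation}
\Psi_0=0,\qquad \sigma\Psi_2=0 .
\end{equation}

Let us show that $\Psi_2$ vanishes either everywhere or nowhere. On the open set
where $\Psi_2\neq0$ we have $\sigma=0$. There $\Psi_2$ is real by (\ref{psi1}), and
$\eth\Psi_2=0$ by (\ref{B3}), so $\Psi_2$ is locally constant along the fibres.
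Since the fibres are connected, $\Psi_2=\Psi_2(u,v)$ everywhere.

Where this function is non-zero, (\ref{B4}) and (\ref{B5}) give
\[
\partial_v\Psi_2+\tfrac32\theta\,\Psi_2=0,\qquad
\partial_u\Psi_2+\tfrac32(\tr\chi_+)\Psi_2=\eth\Psi_3 .
\]
The last term is a divergence on the fibre. Integrating both equations over the
fibre, whose area we call ${\cal A}(u,v)$, we see that $\Psi_2{\cal A}^{3/2}$ is
locally constant wherever it is non-zero. It is continuous, so it is constant on
$\cal U$.

Suppose first that $\Psi_2\equiv0$. Then $\sigma\Psi_3=0$ by (\ref{B3}), and
$\eth\Psi_3=-\sigma\Psi_4$ by (\ref{B5}). Thus $\eth\Psi_3=0$ wherever
$\Psi_3\ne0$. The same holds trivially in the interior of the zero set of
$\Psi_3$, and hence everywhere by continuity. Therefore $\Psi_3=0$. Now
(\ref{B6}) gives $\eth\Psi_4=0$, so $\Psi_4=0$. The Weyl tensor vanishes, and the
spacetime has constant curvature.

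Suppose next that $\Psi_2$ is nowhere zero. Then $\sigma=0$ everywhere, and $(b)$
shows that $\theta=\theta(u,v)$. By $(a)$ we have locally
$\phi=f^2\phi^\circ(u,y)$, with $f(u,v)$ linear in $v$. There are two cases.

\medskip\noindent
(i) Where $\theta\neq0$ we take $f$ as the new coordinate $v$, and
reparametrize $u$ so as to keep the form (\ref{flat}). Then $\chi=v^{-1}I$, and
$(c)$ reads
\[
2v\chi_++\big(K^\circ+v\tr\chi_+-2(vh)_v-\Lambda v^2\big)I=0,
\]
where $K^\circ$ is the curvature of $\phi^\circ$. Hence $\chi_+$ is pure trace, so
$\phi^\circ=e^{2\Phi(u,y)}\phi^*(y)$. Integrating in $v$, we obtain
\begin{equation}\label{RT}
g=-2\,du\,dv-\Big(K^\circ+2v\Phi_u-\frac{2M}{v}-\frac{\Lambda v^2}{3}\Big)du^2
+v^2e^{2\Phi}\phi^* .
\end{equation}
Equation $(d)$ holds identically, and $(e)$ gives $M=M(u)$. Using
$K^\circ_u=-2\Phi_uK^\circ-\Delta^\circ\Phi_u$, we reduce $(f)$ to
\begin{equation}\label{RTeq}
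4M_u+12M\Phi_u=\Delta^\circ K^\circ .
\end{equation}
These are the Robinson--Trautman solutions \cite{rt}. For them $\Psi_2$ is a
constant multiple of $M/v^3$ \cite{book}, so $M\neq0$.

\medskip\noindent
(ii) Where $\theta$ vanishes on an open set we have $\chi=0$, and $(c)$ gives
$K=\Lambda$. So $\Lambda>0$ and the fibres are round spheres of a fixed radius.
Consequently $\chi_{+ab}=D_{(a}X_{b)}$ for some vector field $X(u,y)$, and
\[
C(\chi_+)_a=\Lambda X_a+D^bD_{[b}X_{a]} .
\]
Write $X=D\psi+X^T$ with $X^T$ divergence-free. Equation $(e)$ says that
$C(\chi_+)$ is a gradient, so its divergence-free part $D^bD_{(a}X^T_{b)}$
vanishes. Contracting with $X^T$ and integrating shows that $X^T$ is a Killing
field. Hence $\chi_{+ab}=D_aD_b\psi$.

The flow of $D\psi$ makes $\phi$ independent of $u$, at the cost of a term
$-2D_a\psi\,du\,dy^a$ in the metric. The substitution $v\to v+\psi$ removes this
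term. In the new coordinates $(d)$, $(e)$ and $(f)$ read $h_{vv}=-\Lambda$,
$Dh_v=0$ and $\Delta h=0$. So $h=h(u,v)$, and the metric is the Nariai product
$dS_2\times S^2$.

\medskip
Cases (i) and (ii) cover an open dense subset of $\cal U$. Conversely, all the
metrics we have found can be written locally in the form (\ref{flat}). We have
proved the following.

\begin{theorem}
Let $g$ be a metric (\ref{general}) on ${\cal U}\times S^2$ with $\Ric=\Lambda g$
and $F_{+-}=0$. Then one of the following holds.
\begin{enumerate}
\item The metric has constant curvature.
\item The rays $u,y^a={\rm constant}$ of (\ref{flat}) are everywhere shear-free,
$\Psi_0=\Psi_1=0$, and $\Psi_2{\cal A}^{3/2}$ is a non-zero real constant. Near
each fibre over an open dense subset of $\cal U$, the metric is either the
Robinson--Trautman metric (\ref{RT}), (\ref{RTeq}) with $M\neq0$, or the Nariai
metric.
\end{enumerate}
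\end{theorem}

In the first alternative the rays may shear. An example is
$-du^2-2\,du\,dv+\phi(v)$, where $\phi(v)$ is the metric of the surface at distance
$v$ outside a convex surface in Euclidean space.

The result of \cite{yoon} is a special case. If $h$ is constant on each fibre,
then so are $K^\circ$ and $\Phi_u$ in (\ref{RT}). The fibres are then round, and
(\ref{RT}) is the Schwarzschild--(anti-)de Sitter metric.

Without that assumption, let $\Lambda=0$ and $M>0$. We can make $M$ constant by
rescaling $v$. Chru\'sciel \cite{chrusciel} proved that the solution of
(\ref{RTeq}) with smooth data on the sphere then exists for all later $u$ and
converges to a round metric. So these solutions all settle down to the
Schwarzschild metric.

\section{An exact solution with toroidal fibres}

On a plane, a cylinder or a torus, (\ref{B1}) allows $\Psi_0\neq0$. Let us set
$\Lambda=0$ and look for solutions independent of one fibre coordinate $x$, with
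\begin{equation}\label{ansatz}
\phi=e^{2U(u,v)}dx^2+B(u,v,y)^2dy^2,\qquad U_v\neq0,\qquad h_y\neq0 .
\end{equation}
The last condition excludes the familiar waves with two Killing vectors
$\partial_x$ and $\partial_y$.

Introduce $z(u,v)$ with $z_v=e^{2U}$. Then
\begin{equation}
g=e^{2U}dx^2+e^{-2U}\gamma,\qquad \gamma=-2\,du\,dz-2H\,du^2+R^2dy^2,
\end{equation}
where $R=e^UB$ and $H=e^{2U}h-z_u$. It is well known \cite{book} that $g$ is a
vacuum metric if and only if
\[
\Ric(\gamma)=2\,dU\otimes dU,\qquad \Box_\gamma U=0 .
\]
This is the three-dimensional counterpart of the Robinson--Trautman problem with
a scalar field, which was solved in four dimensions in \cite{ts,nozawa}.

While solving it we let a prime denote $\partial_z$, and we put
$n=\partial_u-H\partial_z$ and $q=2U'^2>0$. The formulae of section 3 and the wave
equation give
\begin{align*}
(a')\quad&R''+qR=0,\\
(c')\quad&(nR)'=0,\\
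(d')\quad&H''=2U'\,nU,\\
(e')\quad&(H_y/R)'=0,\\
(f')\quad&(H_y/R)_y-n(nR)-H'\,nR=2R\,(nU)^2,\\
(g')\quad&U'\,nR+R'\,nU+2R\,(nU)'=0,
\end{align*}
and $(b)$ is trivial.

\subsection{Separation of variables}

We first show that $R'/R$ is independent of $y$. Put
\[
G=H-U_u/U'=-nU/U',\qquad k=U''/U' .
\]
By $(d')$ the function $j=G''+qG$ is independent of $y$. By $(e')$ we have
$G_y=\nu R$ with $\nu=\nu(u,y)\neq0$. Equation $(g')$ reads
$nR=R'G+2RG'+2kRG$. Differentiating it in $z$, and using $(a')$ and $(c')$, we get
\begin{equation}\label{bil}
3R'G'+2k(RG)'+(2k'-3q)RG+2jR=0 .
\end{equation}
Since $\nu R=G_y$, this says that $Q(G)+\frac43jG$ is independent of $y$, where
\[
Q(\xi)=\xi'^2+\tfrac43k\,\xi\xi'+\big(\tfrac23k'-q\big)\xi^2 .
\]

Fix $u$. As $y$ varies, $G$ traces a curve in the affine plane of solutions of
$G''+qG=j$, with tangent $\nu R$. Suppose that $(R'/R)_y\ne0$ somewhere. Then an
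arc of the curve has non-zero curvature, and such an arc lies on at most one
conic. For every $z$, the function $Q(G)+\frac43jG$ is a polynomial of degree two
on the plane which is constant on the arc. Hence the quadratic forms $Q$ at
different $z$ are all proportional, as forms on the solutions of $\xi''+q\xi=0$.

So $\partial_zQ$ is a multiple of $Q$. The coefficient of $\xi'^2$ shows that the
multiple is $\frac43k$. The coefficient of $\xi\xi'$ then gives
\[
\tfrac23k'-q=\tfrac49k^2 .
\]
This means that $f=|U'|^{-2/3}$ satisfies $f''+qf=0$, and that
$Q(\xi)=\langle\xi\rangle^2/f^2$, where $\langle\xi\rangle=f\xi'-f'\xi$. We have
$\langle R\rangle'=0$ and $\langle G\rangle'=fj$. Equation (\ref{bil}) and its
$z$-derivative become
\[
3\langle R\rangle\langle G\rangle+2jf^2R=0,\qquad
5fj\langle R\rangle+2(jf^3)'R/f=0 .
\]
The second is a linear relation between $R'$ and $R$ whose coefficients do not
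depend on $y$. As $R'/R$ does depend on $y$, it forces $j=0$. The first then gives
$\langle G\rangle\langle G\rangle_y=0$. So $\langle G\rangle$ is independent of
$y$, and $\langle R\rangle=0$. Thus $R'/R=f'/f$, which is a contradiction.

Therefore, locally,
\begin{equation}
R=b(u,y)\,W(u,z),\qquad H=H_0(u,z)+p(u,y)\,W,\qquad p_y\neq0 .
\end{equation}

\subsection{Integration}

By $(c')$, the quantity $nW=W_u-H_0W'-pWW'$ is an affine function of $W$, with
coefficients depending on $(u,y)$. The function $W$ is not constant in $z$, by
$(a')$. Differentiating in $y$, we therefore find
\[
WW'=\mu(u)+\lambda(u)W .
\]
Then $(a')$ gives $q=\mu W'/W^3$, so $\mu\neq0$.

The substitutions $W\to a(u)W$, $u\to\tilde u(u)$, $z\to z/\tilde u_u$ preserve
the form of $\gamma$. They multiply $\mu$ by $a^2\tilde u_u$ and $\lambda$ by
$a\tilde u_u$. On an interval where $\lambda$ is nowhere zero, or identically zero,
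we can thus arrange that
\begin{equation}\label{Wz}
W'=-\frac{1+\epsilon W}{W},\qquad \epsilon=1\ \text{ or }\ 0
\end{equation}
respectively. Now $2U'^2=q=(1+\epsilon W)/W^4$. We regard $U$ as a function of
$(u,W)$, and obtain
\begin{equation}\label{UW}
U_W=\frac{\delta}{Wr},\qquad \delta=\frac1{\sqrt2},\qquad r^2=1+\epsilon W ,
\end{equation}
where $r$ may have either sign. So $U=U_1(W)+U_0(u)$.

After adding a function of $u$ to $p$ we have $nW=pr^2+c(u)W$. Then $(c')$ gives
\[
nR=bp,\qquad b_u=-(\epsilon p+c)\,b,
\]
and $nU=\delta pr/W+\delta c/r+dU_0/du$. Equation $(g')$ becomes
\[
pU_W+nU+2W\partial_W(nU)=0 .
\]
The terms containing $p$ add up to $\delta p\,(1+\epsilon W-r^2)/(Wr)=0$. What
remains is
\[
\delta c/r^3+dU_0/du=0 .
\]
If $\epsilon=1$, this forces $c=0$ and makes $U_0$ a constant, which we remove by
rescaling the coordinates. If $\epsilon=0$, the remaining freedom
$a^2\tilde u_u=1$ allows us to set $U_0=0$, and again $c=0$.

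We may now shift $z$ by a function of $u$ so that $W=W(z)$. Then $H=pW$, and
$(d')$ and $(e')$ hold. Writing $\partial_s=b^{-1}\partial_y$, we find that $(f')$
reads
\[
b\,p_{ss}-(bp)_u+\frac{bp^2r^2}{W}=\frac{bp^2r^2}{W}.
\]
So all the field equations reduce to
\begin{equation}\label{reduced}
b_u=-\epsilon\,pb,\qquad p_u=p_{ss}+\epsilon\,p^2 ,
\end{equation}
where the $u$-derivatives are taken at fixed $y$.

For $\epsilon=0$ we obtain
\begin{equation}\label{kup}
g=|W|^{\pm\sqrt2}dx^2+|W|^{\mp\sqrt2}\,W\big[2\,du\,dW-2p\,du^2+W\,ds^2\big],
\qquad p_u=p_{ss}.
\end{equation}
This is a Kerr--Schild metric over a plane wave, in the exceptional class studied
by Kupeli \cite{kupeli}. We claim no novelty for it.

For $\epsilon=1$ we take $s=\int b\,dy$ as a coordinate, and let $V$ be the
$u$-derivative of $s$ at fixed $y$. Then
\[
b\,dy=ds-V\,du,\qquad p=-V_s ,
\]
and the $u$-derivative at fixed $y$ becomes $\partial_u+V\partial_s$. The second
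equation of (\ref{reduced}) is then
\[
(V_u+VV_s-V_{ss})_s=0 .
\]
A shift of $s$ by a function of $u$ turns this into Burgers' equation
(\ref{burgers}). Finally,
\[
W=r^2-1,\qquad dz=-2W\,\frac{dr}{r},\qquad
U=\delta\ln\Big|\frac{r-1}{r+1}\Big|,
\]
and the metric is (\ref{main}). Conversely, given a solution $V$ of
(\ref{burgers}), its flow lines define a coordinate $y$ for which
(\ref{reduced}) holds. We have proved the following.

\begin{theorem}
The metric (\ref{main}) is a vacuum solution with flat connection for every
solution $V$ of (\ref{burgers}). On an open dense set, every vacuum metric of the
form (\ref{flat}), (\ref{ansatz}) is locally isometric to (\ref{main}) or to
(\ref{kup}).
\end{theorem}

The Cole--Hopf transformation \cite{ehopf,cole} makes the solution explicit:
\begin{equation}
V=-2\,\Theta_s/\Theta,\qquad \Theta_u=\Theta_{ss},\qquad \Theta>0 .
\end{equation}
If $\Theta$ is periodic in $s$ and we make $x$ periodic, the fibres are tori. For
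instance, $\Theta=1+e^{-u}\cos s$ with $u>0$ gives
\begin{equation}\label{example}
V=\frac{2\sin s}{e^u+\cos s},
\end{equation}
and the metric is elementary.

\subsection{Curvature and symmetries}

Let us return to the four-dimensional frame $l$, $n$, $e=B^{-1}\partial_y$, with
$v$ a function of $r$ alone. Put $\omega=e^{2U}/W^2$. Then
\[
\partial_v=-\tfrac12\omega Wr\,\partial_r,\qquad U_v=-\delta\omega r,\qquad
h=\frac{p}{\omega W},\qquad (\ln\omega)_r=\frac{4(\delta-r)}{W}.
\]
Let $S$ be $e^{-U}$ times the Hessian of $e^U$ on a hypersurface
$x={\rm constant}$, and let $\hat x$ be the unit vector along $\partial_x$. The
curvature operator maps $\hat x\wedge X$ to $\hat x\wedge SX$, up to an overall
sign. In vacuum it commutes with duality. So the eigenvalues of $S$ are those of
the self-dual Weyl tensor, up to a common factor.

Define $E=\delta r\omega/(2W)$ and
\[
P_1=r^2-2\delta r+1,\qquad P_2=3r^2-6\delta r+1,\qquad P_3=r^2-6\delta r+3 .
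\]
From (\ref{chris}) and (\ref{reduced}) we find $S(l,e)=0$ and
\begin{equation}\label{S}
\begin{aligned}
S(l,l)&=U_{vv}+U_v^2=-\tfrac12\delta r\omega^2P_2,\\
S(l,n)&=\tfrac12S(e,e)=-(hU_v)_v-hU_v^2=E\,pP_1,\\
S(n,e)^2&=\big(U_v\,e(h)\big)^2=\delta^2r^2\omega\,p_s^2/W^2,\\
S(n,n)&=-h_uU_v+h^2S(l,l)=\frac{\delta r}{2W^2}\big(2Wp_{ss}-p^2P_3\big).
\end{aligned}
\end{equation}
The eigenvalues of $S$ are therefore $E\zeta$, where
\begin{equation}\label{cubic}
(\zeta-2pP_1)\Big[(\zeta+pP_1)^2-P_2\big(p^2P_3-2Wp_{ss}\big)\Big]
+4WP_2\,p_s^2=0 .
\end{equation}
At $r=\pm1$ the roots are
\[
p\,(4\mp4\delta),\qquad p\,(2\mp4\delta),\qquad p\,(-6\pm8\delta).
\]
They are distinct and non-zero if $p\neq0$. The discriminant of (\ref{cubic}) is
then a non-zero polynomial in $r$. So on a ray with $p\neq0$ the Weyl tensor is of
type I at all but finitely many points. Since $E$ diverges at $r=\pm1$, these are
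curvature singularities. The eigenvalues tend to zero as $r\to0$ and as
$r\to\pm\infty$, which lie at infinite affine distance.

To find the Killing vectors we use the scalars
\[
N=|dU|^2=4\delta rEp,\qquad I=\frac{\tr S^2}{2N^2},\qquad
J=\frac{S(\nabla U,\nabla U)}{N^2}.
\]
Since $\nabla U=-U_v(n-hl)$, equations (\ref{S}) give
\begin{equation}\label{IJ}
\begin{aligned}
8r^2I&=3P_1^2+P_2\big(P_3-2Wp_{ss}/p^2\big),\\
8\delta rJ&=2Wp_{ss}/p^2-2P_1-P_2-P_3 .
\end{aligned}
\end{equation}
Eliminating $p_{ss}/p^2$, we obtain
\begin{equation}\label{rel}
I=\frac{(3r^2-6\delta r+2)(2\delta-r)}{2r}
-\Big[\delta\Big(3r+\frac1r\Big)-3\Big]J .
\end{equation}
This is a cubic equation for $r$ whose leading coefficient is a non-zero constant.

Suppose that $dp\wedge dp_s$ does not vanish identically. We work on an open set
where it is non-zero, where $p\,p_sP_2\neq0$, and where the type is I. A type I
Weyl tensor has a finite stabilizer in the Lorentz group, and the reflection of
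$\hat x$ belongs to it. By continuity, the flow of a Killing vector preserves this
reflection, and so it preserves $\hat x$. It therefore preserves
$\nabla_{\hat x}\hat x=-\nabla U$ and $S$, and with them $N$, $I$, $J$ and $\det S$.

By (\ref{rel}) the flow preserves $r$. Then $N$, $J$ and $\det S$ show in turn that
it preserves $p$, $p_{ss}$ and $p_s^2$. The functions $r$, $p$ and $p_s$ are
independent, so the Killing vector is parallel to $\partial_x$. Hence it is a
constant multiple of $\partial_x$. A Killing vector on a connected set is
determined by its values on any open subset, so this holds throughout.

Suppose in addition that $d(p_{ss}/p^2)\neq0$ on our open set, and consider an
isometry onto another metric (\ref{main}), whose quantities we mark with tildes.
It maps $\partial_x$ to a constant multiple of $\partial_{\tilde x}$. So
$d\tilde U=dU$, the scalars $N$, $I$, $J$, $\det S$ agree, and $\tilde r$ is a
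function of $r$.

At fixed $r$ the scalar $J$ is not constant, so the coefficients of $J$ in the two
versions of (\ref{rel}) agree. This gives $\tilde r=r$ or $\tilde r=1/(3r)$. The
second is incompatible with $d\tilde U=dU=2\delta\,dr/(r^2-1)$. Hence $r$ is
preserved, and as before so are $p$ and $p_s^2$.

The rays are the curves orthogonal to $\partial_x$ on which $p$ and $p_s^2$ are
constant, so they are preserved too. So are the hypersurfaces
$u={\rm constant}$, which are orthogonal to them, and the arc length
$|W|e^{-U}|ds|$ across each fibre. Therefore
\begin{equation}\label{equiv}
\tilde p(\tilde u_0,s)=p(u_0,\pm s+s_0)
\end{equation}
on corresponding hypersurfaces.

The same calculation for the metrics (\ref{kup}) gives (\ref{S}), (\ref{IJ}) and
(\ref{rel}) with $r=\pm1$, and with $W$ as the independent variable. There the
coefficient of $J$ in (\ref{rel}) is constant. The comparison above then shows
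that our metric is not isometric to any of them. We have proved the following.

\begin{theorem}
Consider the metric (\ref{main}), and let $p=-V_s$.
\begin{enumerate}
\item On every ray with $p\neq0$ it is of Petrov type I except at finitely many
points, and its curvature diverges at $r=\pm1$.
\item On a connected region where $dp\wedge dp_s\not\equiv0$, its only Killing
vectors are the constant multiples of $\partial_x$.
\item Where $p\ne0$, $dp\wedge dp_s\neq0$ and $d(p_{ss}/p^2)\neq0$, it is not locally
isometric to a metric (\ref{kup}). There it is locally isometric to another
metric (\ref{main}) only if the profiles are related by (\ref{equiv}).
\end{enumerate}
\end{theorem}

The example (\ref{example}) satisfies these conditions on an open set, because
$p=-2e^{-u}\cos s+O(e^{-2u})$, together with its derivatives, as $u\to\infty$. The
conditions are open, and the initial value of $\Theta$ can be any positive
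periodic function. By (\ref{equiv}), only a two-parameter set of profiles belongs
to a given geometry. So the family of geometries is infinite dimensional.

\section{Discussions}

These results have several consequences. First, the gauge theory vacuum of the
(2,2)-formalism is larger than the Schwarzschild solution, and for spherical
fibres it is now known exactly. It includes radiation, but only of the
Robinson--Trautman kind. Equivalently, if $\Psi_0\neq0$ somewhere on a spherical
fibre of an Einstein spacetime, then $F_{+-}$ cannot vanish on a neighbourhood of
that fibre.

Second, the topology of the fibre is essential. The metric (\ref{main}) has
$A_+^{\ s}=-V$ and $A_-=0$, so the gauge potential is itself the solution of
Burgers' equation. Its field strength vanishes, yet the spacetime is
algebraically general. As in (\ref{RTeq}), the field equations reduce to a single
parabolic equation, but here it can be solved in closed form.

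Third, the ratio of the trace-free part of $\chi$ to its trace in (\ref{main}) is
\[
\frac{U_v-B_v/B}{U_v+B_v/B}=\frac{\sqrt2-r}{r}.
\]
It varies along the rays, and it reaches the constant values of Kupeli's class
only at the singularities $r=\pm1$. We have not compared the special,
group-invariant solutions of (\ref{burgers}) with the separable metrics of
\cite{harrison}, and some of them may coincide.

Finally, Theorem 2 covers only fibres of the form (\ref{ansatz}). We have not
classified the flat connections for general tori or for fibres of higher genus.
For a closed fibre of genus ${\sf g}\geq2$, equation (\ref{B1}) confines $\Psi_0$ to
a space of complex dimension $3{\sf g}-3$. Whether it must vanish is an open
question.

\begin{thebibliography}{99}
\bibitem{cho} Cho Y M, Park Q H, Soh K S and Yoon J H 1992 {\it Phys. Lett.} B {\bf 286} 251
\bibitem{yoon} Yoon J H, {\it (2,2)-Formalism of General Relativity: An Exact Solution}, gr-qc/0003060
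\bibitem{anwong} An X and Wong W W Y 2018 {\it Class. Quantum Grav.} {\bf 35} 025011
\bibitem{maciel} Maciel A, Le Delliou M and Mimoso J P 2018 {\it Revisiting the Birkhoff theorem from a dual null point of view}, arXiv:1803.11547
\bibitem{birk26} {\it A geometric definition and classification of spherically symmetric spacetimes with applications to Birkhoff's theorem} 2026, arXiv:2612.23700
\bibitem{rt} Robinson I and Trautman A 1962 {\it Proc. R. Soc.} A {\bf 265} 463
\bibitem{nt} Newman E T and Tamburino L A 1962 {\it J. Math. Phys.} {\bf 3} 902
\bibitem{book} Stephani H, Kramer D, MacCallum M, Hoenselaers C and Herlt E 2003 {\it Exact Solutions of Einstein's Field Equations} 2nd edn (Cambridge University Press)
\bibitem{harrison} Harrison B K 1959 {\it Phys. Rev.} {\bf 116} 1285
\bibitem{kupeli} Kupeli A H 1988 {\it J. Math. Phys.} {\bf 29} 440
\bibitem{gp} Gergely L \'A and Perj\'es Z, {\it Kerr--Schild metrics revisited I. The ground state}, gr-qc/0203088
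\bibitem{nu} Newman E T and Unti T 1962 {\it J. Math. Phys.} {\bf 3} 891
\bibitem{ghp} Geroch R, Held A and Penrose R 1973 {\it J. Math. Phys.} {\bf 14} 874
\bibitem{pr} Penrose R and Rindler W 1984 {\it Spinors and Space-Time} vol 1 (Cambridge University Press)
\bibitem{hopf} Hopf H 1983 {\it Differential Geometry in the Large} (Springer)
\bibitem{ck} Christodoulou D and Klainerman S 1993 {\it The Global Nonlinear Stability of the Minkowski Space} (Princeton University Press)
\bibitem{chrusciel} Chru\'sciel P T 1991 {\it Commun. Math. Phys.} {\bf 137} 289
\bibitem{ts} Tahamtan T and Sv\'{\i}tek O 2015 {\it Robinson--Trautman solution with scalar hair}, arXiv:1503.09080
\bibitem{nozawa} Nozawa M and Torii T 2023 {\it Robinson--Trautman solutions with scalar hair and Ricci flow}, arXiv:2310.05460
\bibitem{ehopf} Hopf E 1950 {\it Commun. Pure Appl. Math.} {\bf 3} 201
\bibitem{cole} Cole J D 1951 {\it Quart. Appl. Math.} {\bf 9} 225
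\end{thebibliography}

\end{document}
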